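# The number of p-elements of a finite group: the sharp bound for every prime p ≥ 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheri conjectured that a finite group with Sylow $p$-subgroup $P$ and Sylow number $\nu$ has at least $|P|\,\nu^{1-1/p}$ elements of $p$-power order, and he proved this for $p$-solvable groups. We prove the conjecture for all finite groups when $p\ge7$. We show that it is false for $p=5$, and we determine the optimal exponent in that case.

## 1. Introduction

Let $G$ be a finite group and $P\in\mathrm{Syl}_p(G)$. Let $\nu(G)$ be the number of Sylow $p$-subgroups, and let $f(G)$ be the number of $p$-elements divided by $|P|$. By Frobenius' theorem $f(G)$ is an integer. If $\lambda_G(y)$ is the number of Sylow $p$-subgroups containing $y$, then $f(G)$ is the mean of $\nu(G)/\lambda_G(y)$ over $y\in P$.

Gheri [Gh] conjectured that
$$f(G)\ge \nu(G)^{1-1/p}.\tag{C}$$
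He observed that, by the AM–GM inequality, (C) follows from
$$\Big(\prod_{y\in P}\lambda_G(y)\Big)^{1/|P|}\le\nu(G)^{1/p}.\tag{C*}$$
He proved these inequalities for $p$-solvable groups, showed that the exponent in (C) cannot be increased, and reduced (C\*) to almost simple groups. To my knowledge these are the best previous results. Related later work [GMMMR] bounds fixed point ratios of $p$-elements and ratios of Sylow numbers.

Let $U=\mathrm{PSU}_5(4)$. Put $\beta_p=1-1/p$ for $p\ge7$, and
$$\beta_5=\frac{\log 146\,865\,809}{\log 21\,377\,581\,056}=0.7906\ldots$$

**Theorem A.** Let $p\ge5$. Every finite group $G$ satisfies $f(G)\ge\nu(G)^{\beta_p}$, and the exponent is best possible. For $p=5$, equality holds for $U$. Thus (C) is true for every $p\ge7$ and false for $p=5$.

**Theorem B.** Inequality (C\*) holds for all finite groups if $p\ge7$. If $p=5$, it holds for all finite groups with no composition factor $U$.

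The proofs use the classification of finite simple groups. The primes $2$ and $3$ are not settled here. Logarithms are natural, and $\mathbb E$ denotes a mean.

## 2. The counterexample

Let $p=5$ and $H=\mathrm{SU}_5(4)$, of order $2^{20}\cdot3^2\cdot5^5\cdot13\cdot17\cdot41$. The centre has order 5, so $H$ and $U$ have the same $f$ and $\nu$.

Let $T\cong C_5^4$ be the diagonal subgroup. A Sylow subgroup is $P=T\rtimes C_5$. It has exponent 5, and $T$ is its only abelian maximal subgroup. Since $N_H(T)=T.S_5$, we get $|N_H(P):P|=4$ and
$$\nu(U)=21\,377\,581\,056.$$

Classes of 5-elements correspond to multisets of five fifth roots of unity with product 1:

| multiplicities | classes | centralizer order |
|---|---|---|
| $(1,1,1,1,1)$ | 1 | 625 |
| $(2,2,1)$ | 10 | 90 000 |
| $(3,1,1)$ | 10 | 1 560 000 |
| $(5)$ | 5 | $\lvert H\rvert$ |

Summing the class sizes and dividing by $5^5$ gives $f(U)=146\,865\,809$. On the other hand, $\nu(U)^{4/5}>1.8\cdot10^8$.

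## 3. Reduction to simple groups

Let $N$ be a normal subgroup of a finite group, and let $x$ be a $p$-element normalizing $Q\in\mathrm{Syl}_p(N)$. Write $\lambda_N(y)$ for the number of Sylow $p$-subgroups of $N$ normalized by $y$. Call $(N,x)$ **good** if
$$\mathbb E_{y\in xQ}\log\lambda_N(y)\le\tfrac1p\log\nu(N).$$
This depends only on the subgroup generated by $x$ in $\mathrm{Out}(N)$, up to conjugacy. Call $N$ good if all such pairs are good. Sections 4–7 prove the following.

**Theorem C.** Let $p\ge5$ and let $S$ be simple. Then $(S,x)$ is good unless $p=5$, $S\cong U$ and $x$ induces an inner automorphism.

Put $R=N_N(Q)/Q$. By Sylow's theorem, the $p$-elements of $xN$ normalizing $Q$ form $|R:C_R(x)|$ cosets of $Q$, all $N_N(Q)$-conjugate to $xQ$. Let $\theta(y)$ be the proportion of $xQ$ that is $N$-conjugate to $y$. Double counting gives
$$\lambda_N(y)=\theta(y)\,|C_N(y)|/|C_R(x)|.\tag{1}$$
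Note that $-\mathbb E\log\theta(y)$ is the entropy of the class of $y$.

The next lemma is a form of the Navarro–Rizo formula [NR]. Averages of this kind over cosets also appear in [GM].

**Lemma 1.** Let $Q\trianglelefteq P$ be $p$-groups and $x\in P$. Let $V$ be a $P$-module in characteristic different from $p$, with $C_V(Q)=0$. Then $\mathbb E_{y\in xQ}\dim C_V(y)\le\frac1p\dim V$.

*Proof.* If $\chi$ is the Brauer character of $V$, then
$$\dim C_V(y)=\tfrac1p\dim C_V(y^p)+\tfrac1{|P|}\sum_{j\bmod|P|,\ p\nmid j}\chi(y^j).$$
For $p\nmid j$, the element $y^j$ is uniform on $x^jQ$, where $\chi$ has mean zero. ∎

Suppose a $p$-group $P$ acts on a $p'$-group $R$. Choose a $P$-invariant Sylow subgroup of $R$ for each prime, and refine it into $P$-invariant elementary abelian sections. By coprime action, the resulting modules $V_j$ satisfy
$$|C_R(X)|=\prod_j|C_{V_j}(X)|\quad\text{for all }X\le P.\tag{2}$$

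**Lemma 2.** Let $\Delta$ be an $N\langle x\rangle$-invariant partition of $\mathrm{Syl}_p(N)$, and let $B$ be the block containing $Q$. Then
$$\mathbb E\log\lambda_N(y)\le\mathbb E\log\mathrm{fix}_\Delta(y)+\mathbb E\log\mathrm{fix}_B(y).$$

*Proof.* By conjugacy, we may average over all pairs $(Q^*,y)$ in which $y\in xN$ is a $p$-element normalizing $Q^*\in\mathrm{Syl}_p(N)$. Let $B^*$ be the block of $Q^*$. For fixed $y$, the mean of $\lambda_N(y)/\mathrm{fix}_{B^*}(y)$ is at most $\mathrm{fix}_\Delta(y)$. Apply Jensen's inequality. ∎

The following is a coset version of Gheri's reduction.

**Proposition 3.** If all composition factors of $N$ are good, then $N$ is good.

*Proof.* Use induction on $|N|$. Suppose $1<K<N$ is normal and $x$-invariant, and put $R_K=N_K(Q\cap K)/(Q\cap K)$. Partition the Sylow subgroups $Q^*$ according to $(Q^*K,\,Q^*\cap K)$. The block of $Q$ is identified with $R_K/C_{R_K}(Q)$, and
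$$\nu(N)=\nu(N/K)\,\nu(K)\,|R_K:C_{R_K}(Q)|.\tag{3}$$
An element $y\in xQ$ fixes at most $\lambda_{N/K}(y)\lambda_K(y)$ blocks. In the block of $Q$ it fixes
$$|C_{R_K}(y):C_{R_K}(Q\langle y\rangle)|=\prod_j|C_{[V_j,Q]}(y)|$$
points, by (2). Lemmas 1 and 2 and induction show that $(N,x)$ is good.

Otherwise, either $N$ is abelian, which is trivial, or $N=S^k$ with the simple factors permuted transitively by $x$. The case $k=1$ is the hypothesis. If $k>1$, then $k\ge p$ and $\lambda_N(y)\le\nu(S)\le\nu(N)^{1/p}$. ∎

Thus Theorem C implies Theorem B. With Gheri's sharpness example, it also implies Theorem A for $p\ge7$.

**Lemma 4.** Let $(G,x)$ be a pair as above. Suppose $G'\times G''\le G$ has $x$-invariant factors, with corresponding decompositions $Q=Q'\times Q''$ and $N_G(Q)=N'\times N''$. Write $y=xy_1y_2$ with $y_1\in Q'$ and $y_2\in Q''$. Put $y'=xy_1$ and $R''=N''/Q''$.

Suppose that $y_2$ and the $G$-class of $y$ determine the $G'$-class of $y'$. If $(G',x)$ is good and
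$$\mathbb E\log\frac{|C_G(y)|}{|C_{G'}(y')|}\le\frac1p\log\frac{|G:G'|}{|N''|}+\log|C_{R''}(x)|,\tag{4}$$
then $(G,x)$ is good.

*Proof.* Conditioning on $y_2$ shows that the class of $y$ has at least the entropy of the class of $y'$. Now use (1) and $\nu(G)=\nu(G')|G:G'|/|N''|$. ∎

From now on $p\ge5$, and $S$ is a nonabelian simple group of order divisible by $p$.

## 4. Alternating groups and defining characteristic

### 4.1. Alternating groups

We may take $x=1$ and work in $S_n$.

First let $n=a+pw$ with $a,w<p$. If $y\in Q=C_p^w$ has $j$ trivial coordinates, then $\lambda(y)=B_j:=\nu(S_{a+pj})$. We have $B_0=1$. Also, $(p-1)B_j/B_{j-1}$ is the product of the integers prime to $p$ in $(a+p(j-1),\,a+pj]$. So $\log B_j$ is convex, and $\log B_j\le(j/w)\log B_w$. Since $\mathbb Ej=w/p$, the pair is good.

For $n\ge p^2$, apply Lemma 4 to $S_{n-v}\times S_v$, where $v=p^2\lfloor n/p^2\rfloor$. The ratio of centralizer orders is at most $n^c$, where $c$ is the number of cycles of $y_2$.

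On a $Q$-orbit of size $p^k$, a given point lies in a cycle of length $p^i$, where $i$ is binomial with parameters $k$ and $1-1/p$. The mean number of cycles on that orbit is therefore $(2-1/p)^k$. Hence $\mathbb Ec\le v(2p-1)^2/p^4$.

Since $\log(n!/(n-v)!)\ge v(\log n-1)$ and $|Q''|\le p^{v/(p-1)}$, inequality (4) follows from
$$\frac vp\Big[\Big(1-\frac{(2p-1)^2}{p^3}\Big)\log n-1-\frac{\log p}{p-1}\Big]+\Big(1-\frac1p\Big)\log|R''|\ge0.$$
The bracket is positive if $p\ge7$ or $n\ge54$. Otherwise the first term exceeds $-1.4$, and $|R''|\ge16$ suffices.

### 4.2. Lie type in characteristic $p$

We may take $x$ to be a field automorphism. Let the relative Weyl group $W$ have rank $r$. Let $M\ge N_S(Q)$ be a maximal parabolic subgroup, and put $k=|W:W_M|$. By induction and Proposition 3, $M$ is good. By Lemma 2, it suffices to prove
$$\mathbb E\log\mathrm{fix}_{S/M}(y)\le\tfrac1p\log|S:M|.$$

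On each $x$-invariant $Q$-orbit, $y$ has one fixed point on average. Thus $\mathbb E\,\mathrm{fix}_{S/M}(y)=k$.

If $\mathrm{fix}_{S/M}(y)>1$, then $y$ fixes a second chamber of the building. It therefore fixes a neighbour of the chamber $N_S(Q)$. The neighbours of each type form a $Q$-orbit, on which the number of fixed points is divisible by $p$. Hence $\mathrm{fix}_{S/M}(y)>1$ with probability at most $r/p$. By Jensen's inequality it suffices that
$$\big(1+(k-1)p/r\big)^r\le|S:M|.\tag{5}$$

For $r=1$ this is clear. For $W$ not of type $A$, we can choose $M$ with $|S:M|\ge p^D$ as follows. In each case (5) holds for $p\ge5$.

| $W$ | $B_r$ | $D_r$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $k$ | $2^r$ | $2^{r-1}$ | 6 | 24 | 27 | 56 | 240 |
| $D$ | $\binom{r+1}2$ | $\binom r2$ | 5 | 15 | 16 | 27 | 57 |

For $\mathrm{PSL}_{r+1}(q)$, take a point stabilizer. Then $k=r+1$, and (5) holds if $q>p$.

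If $q=p$, then $y$ is a random unitriangular matrix. Let $d_i$ be the dimension of the fixed space of its leading $i\times i$ block. Then $d_{i+1}=d_i+1$ with probability $p^{-d_i}$, and otherwise $d_{i+1}=d_i$. Each increase multiplies the number of fixed points by at most $p+1$.

The first step contributes $\frac1p\log(p+1)$ to the mean logarithm. In later steps $d_i\ge2$ with probability at least $1/p$, so each contributes at most
$$\tfrac1p(1-p^{-1}+p^{-2})\log(p+1)\le\tfrac1p\log p.$$
This suffices, since $(p+1)p^{r-1}\le|S:M|$.

## 5. Cross characteristic: abelian Sylow subgroups

Let $S=G/Z(G)$, where $G=\mathbf G^F$ and $\mathbf G$ is simple and simply connected, of characteristic different from $p$. The Tits group is treated in Section 7. Let $q$ be the absolute value of the eigenvalues of $F$, and let $e$ be the order of $q$ modulo $p$. For Suzuki and Ree groups, $\Phi_e$ means the corresponding generalized cyclotomic factor.

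We use the following standard facts for $p\ge5$. See [BM], [BMM], [Ma, Theorem 5.14] and [GLS, §§2.5, 4.8, 4.10].

* $N_G(Q)$ normalizes a Sylow $\Phi_e$-torus $\mathbf S$. Put $\mathbf L=C_{\mathbf G}(\mathbf S)$ and $W=N_G(\mathbf S)/\mathbf L^F$, a complex reflection group. The group $A=O_p(\mathbf S^F)$ is homocyclic, say of exponent $p^a$, and $Q/A\in\mathrm{Syl}_p(W)$.
* If $p\nmid|W|$, then $W$ acts on $E=\Omega_1(A)$ by its reflection representation modulo $p$, and $C_{\mathbf G}(E)=\mathbf L$. For $t\in E$, the centralizer $\mathbf C_t$ is a Levi subgroup. Its relative Weyl group is the parabolic subgroup $W_t$.
* We may take $x=\sigma d$, where $\sigma$ is a Steinberg endomorphism with $\sigma^m=F$ and $m\ge1$ is a power of $p$. Here $d=1$ unless $S=\mathrm{PSL}^\epsilon_n(q)$ and $p\mid(n,q-\epsilon)$, in which case $d$ is a diagonal $p$-element.
* Put $q_0=q^{1/m}$. We may choose $\mathbf S$ to be a Sylow torus for $\sigma$ as well, with $Q=AQ^\sigma$. The norm $A\to A^\sigma$ is onto, and $A^\sigma$ is homocyclic of the same rank and of exponent $p^a/m\ge p$.

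Write $c(\mathbf H)=|\mathbf H^F|/q^{\dim\mathbf H}$. The order formulas give $c\le1$ for semisimple groups, $c\le(1+1/q)^{\rm rank}$ for connected reductive groups, and $c(\mathbf G)\ge0.7$ for the exceptional groups occurring below.

**Classical notation.** Let $I(V)$ be the full linear or unitary, symplectic, or orthogonal group, with $n=\dim V$. Put $(\iota,s)=(1,0)$, $(\frac12,1)$ or $(\frac12,-1)$, respectively. Let $k$ be the order of the subgroup of $\mathbb F_p^\times$ generated by $\epsilon q$ for $\mathrm{GL}_n^\epsilon$, and by $\pm q$ otherwise.

Put $q_*=q^{\iota k}$ and choose $\eta=\pm1$ with $p\mid q_*-\eta$. Then $q_*\ge p-1$, and $b=1-\eta/q_*$ lies in $[\frac78,\frac p{p-1}]$.

We have $V=V_0\perp V_1\perp\dots\perp V_w$, where $I(V_0)$ is a $p'$-group and $\dim V_i=k$ for $i\ge1$. In $I(V)$, the group $A=C_{p^a}^w$ lies in a torus $C_{q_*-\eta}^w$, and $W=C_k\wr S_w$. A nontrivial element of the $i$-th factor of $A$ has $k$ distinct eigenvalues on $V_i$, all of the same order.

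Unless $k=1$ and $p\mid n$, we may take $G=I(V)$ without changing the action of $xQ$ on Sylow subgroups.

**The abelian case.** Assume for the rest of this section that $Q=A$. If $y=\sigma t$, then $y^m$ is the norm of $t$. So a fixed power of $y$ is uniform on $E$. Taking powers can only increase $\lambda$, so it suffices to average over $t\in E$. There
$$\log\lambda(t)=\log\nu(\mathbf C_t^F)=(\dim\mathbf C_t-\dim\mathbf L)\log q-\psi(t),\qquad \psi(t)=\log\frac{|W_t|\,c(\mathbf L)}{c(\mathbf C_t)}.$$
Each root outside $\mathbf L$ is trivial on $t$ with probability $1/p$. We therefore need
$$\mathbb E\psi(t)\ge\psi(1)/p.\tag{6}$$
If $E$ is cyclic, equality holds. Assume it is not.

### 5.1. $F$ acts on a maximal torus as $\epsilon q$, with $p\mid q-\epsilon$

Put $z=\epsilon/q\in[-\frac14,\frac18]$. The order formula and the height formula for Poincaré polynomials [Mac] give
$$\lambda(t)=\prod_{\alpha>0,\ \alpha(t)=1}\gamma(\mathrm{ht}_t\,\alpha),\qquad \gamma(h)=q^2\,\frac{h(1-z^{h+1})}{(h+1)(1-z^h)}.$$
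Here $\mathrm{ht}_t$ is the height in the root system of $\mathbf C_t$, so $\mathrm{ht}_t\,\alpha\le\mathrm{ht}\,\alpha$.

The inequality $\gamma(h)\le\gamma(h+1)$ is equivalent to $(h+1)^2z^h\le(1+z+\dots+z^h)^2$. For $z>0$ this is AM–GM. For $z<0$ it is trivial if $h$ is odd, and for even $h$ it follows from
$$(h+1)|z|^{h/2}\le\tfrac34\le1+z+\dots+z^h.$$
Hence $\mathbb E\log\lambda(t)\le\frac1p\sum_{\alpha>0}\log\gamma(\mathrm{ht}\,\alpha)=\frac1p\log\nu(G)$.

This covers the classical groups with $k=1$, and the orthogonal groups with $k=2$ and $V_0=0$.

### 5.2. The other classical groups

Let $c_i=c(I(V_0\perp\dots\perp V_i))$ and $\ell_i=\log(c_i/c_0)$. The centralizer of $t$ has the form
$$I(V_0\perp\dots\perp V_{n_0})\times\prod_{j\ge1}\mathrm{GL}^\eta_{n_j}(q_*).$$
Consequently
$$\psi(t)\ge n_0\log(kb)+\log n_0!-\ell_{n_0}+\sum_{j\ge1}\log(n_j!\,b^{n_j-1}),$$
with equality at $t=1$. Here $n_0$ is binomial with parameters $w$ and $1/p$, and
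$$\mathbb E\sum_{j\ge1}\tbinom{n_j}2=\tbinom w2k(p-1)/p^2.$$

For $b\ge3/4$, the sequence $\log(ib)/(i-1)$ is nonincreasing for $i\ge2$. Hence, for $1\le i\le w$,
$$\log(i!\,b^{i-1})\ge\tbinom i2\tbinom w2^{-1}\log(w!\,b^{w-1}).$$
The same holds with $b$ replaced by 1.

Let $K$ be the maximum of $(c_i/c_{i-1})/(c_j/c_{j-1})$ over $1\le i<j\le w$. Then $\ell_i-\frac iw\ell_w\le\frac{i(w-i)}w\log K$. Combining these estimates gives
$$\mathbb E\psi(t)-\frac{\psi(1)}p\ge\frac{p-1}{p^2}\big[(k-1)\log w!+(w-1)(k\log b-\log K)\big].$$
As $w!\ge2^{w-1}$, it suffices that $K\le2^{k-1}(7/8)^k$. The right side exceeds $1.53$, $2.67$ and $4$ for $k=2$, $k=3$ and $k\ge4$. The order formulas give the following bounds.

* For linear, symplectic and odd-dimensional orthogonal groups, $K\le1$.
* For unitary groups, $1\le c_i\le1+1/q$, so $K\le(1+1/q)^2$. This suffices, since $k=2$ forces $q\ge8$.
* For even-dimensional orthogonal groups with $k\ge4$, we have $c_0\ge1$ and $1\le c_i\le2$ for $i\ge1$. So $K\le4$.
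* In the remaining orthogonal case, $k=\dim V_0=2$ and $q\ge4$. Then $c_0\ge1.5$ and $1.8\le c_i\le2$ for $i\ge1$. So $K<1.5$.

### 5.3. The other exceptional groups

Let $N(X)$ be the number of reflecting hyperplanes of a reflection group $X$. Suppose that $\kappa$ and $\tau$ satisfy:

1. $c(\mathbf L)/c(\mathbf C_t)\ge\kappa^{\operatorname{rank}W_t}$ for $t\ne1$;
2. $\kappa^{\operatorname{rank}X}|X|\ge\tau^{N(X)}$ for every proper irreducible parabolic subgroup $X$ of $W$;
3. $|W|\,c(\mathbf L)\le0.7\,\tau^{N(W)}$.

Then $\psi(t)\ge\psi(1)N(W_t)/N(W)$ for all $t$. Since $\mathbb EN(W_t)=N(W)/p$, this gives (6).

The table lists all remaining cases, with Shephard–Todd names for the nonreal groups $W$. In it, $b=\Phi_e(q)/q^2$, which is at least $7/9$ because $e=6$ forces $q\ge3$.

| $G$ and $\lvert\mathbf L^F\rvert$ | $W$ | $\lvert W\rvert$ | $N(W)$ | $\kappa$ | $\tau$ | $c(\mathbf L)\le$ |
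|---|---|---|---|---|---|---|
| ${}^3D_4$: $\Phi_1^2\Phi_3,\ \Phi_2^2\Phi_6$ | $W(G_2)$ | 12 | 6 | 7/8 | 1.75 | 1.3 |
| ${}^2F_4$: $(q^2\mp1)^2$ | $I_2(8),\ G_{12}$ | 16, 48 | 8, 12 | 7/8 | 1.75 | 1.3 |
| $E_6$: $\Phi_2^4\Phi_1^2$; ${}^2E_6$: $\Phi_1^4\Phi_2^2$ | $W(F_4)$ | 1152 | 24 | 7/8 | 1.47 | 1.4 |
| ${}^3D_4$: $\Phi_3^2,\ \Phi_6^2$ | $G_4$ | 24 | 4 | $b$ | $3b$ | $b^2$ |
| $E_6$: $\Phi_3^3$; ${}^2E_6$: $\Phi_6^3$ | $G_{25}$ | 648 | 12 | $b$ | $(24b^2)^{1/4}$ | $b^3$ |
| $F_4$: $\Phi_3^2,\ \Phi_6^2$; $E_6$: $\Phi_6^2\Phi_3$; ${}^2E_6$: $\Phi_3^2\Phi_6$ | $G_5$ | 72 | 8 | 7/9 | 2.33 | 3.1 |
| $E_6$: $\Phi_4^2\Phi_1^2$; $E_7$: $\Phi_4^2\lvert\mathrm{SL}_2(q)\rvert^3$; ${}^2F_4$: $(q^2-\sqrt2q+1)^2$ | $G_8$ | 96 | 6 | 5/8 | 2.5 | 1 |
| $F_4$: $\Phi_4^2$; ${}^2E_6$: $\Phi_4^2\Phi_2^2$; ${}^2F_4$: $(q^2+\sqrt2q+1)^2$ | $G_8$ | 96 | 6 | 1 | 4 | 3.6 |
| $E_7$: $\Phi_3^3\Phi_1,\ \Phi_6^3\Phi_2$ | $G_{26}$ | 1296 | 21 | 7/9 | 1.55 | 2.7 |
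| $E_8$: $\Phi_3^4,\ \Phi_6^4$ | $G_{32}$ | 155520 | 40 | 7/9 | 1.6 | 9.4 |
| $E_8$: $\Phi_4^4$ | $G_{31}$ | 46080 | 60 | 1 | 1.4 | 2.5 |
| $E_8$: $\Phi_5^2,\ \Phi_{10}^2$ | $G_{16}$ | 600 | 12 | 11/16 | 3 | 3.8 |
| $E_8$: $\Phi_8^2$ | $G_9$ | 192 | 18 | 1 | 2 | 1.2 |
| $E_8$: $\Phi_{12}^2$ | $G_{10}$ | 288 | 14 | 13/16 | 2 | 1 |

Condition 3 is read from the table.

For condition 1, let $\mathbf D$ be the derived group of $\mathbf C_t$. Then $c(\mathbf L)/c(\mathbf C_t)\ge c(\mathbf L\cap\mathbf D)$. The order polynomial of $\mathbf L\cap\mathbf D$ is $\Phi_e^{\operatorname{rank}W_t}$ times a divisor of the part of $|\mathbf L^F|$ prime to $\Phi_e$. This gives $\kappa$, with the following two additions.

* In rows 1 and 3, $F$ acts as $\pm q$ times a permutation of a base of $\mathbf D$. Each orbit of that permutation contributes a factor at least $7/8$.
* For $E_6$ and $E_7$ with $e=4$ and $W_t$ of rank one, $\mathbf D$ has type ${}^2A_3$ and ${}^2D_4A_1$, respectively. The ratios are at least $(1+q^{-2})(1-q^{-1})$ and $(1+q^{-2})(1-q^{-2})^2$. Both are at least $5/8$.

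For condition 2, the least order of a rank one parabolic subgroup is 3 in $G_4,G_5,G_{10},G_{25},G_{32}$. It is 4 in $G_8$, 5 in $G_{16}$, and 2 otherwise. The proper irreducible parabolic subgroups of higher rank have the following triples (rank, order, $N$); see [OT, Appendix C].

* $W(F_4)$: $(2,6,3)$, $(2,8,4)$, $(3,48,9)$.
* $G_{25}$: $(2,24,4)$.
* $G_{26}$: $(2,24,4)$, $(2,18,5)$.
* $G_{32}$: $(2,24,4)$, $(3,648,12)$.
* $G_{31}$: $(2,6,3)$, $(2,16,6)$, $(3,24,6)$, $(3,192,15)$.

Substitution verifies condition 2.

## 6. Cross characteristic: nonabelian Sylow subgroups

Let $u\in Q/A$ be the Weyl group part of $y\in xQ$, and put $g=y^m$. If $m>1$, then $y$ acts on $\mathbf G$ as a Steinberg endomorphism with parameter $q_0$, and $C_G(y)=C_{\mathbf G}(g)^y$. Thus, for every $m$,
$$|C_G(y)|=q_0^{\dim C_{\mathbf G}(g)}\,c(C_{\mathbf G}(g)),\tag{7}$$
where $c$ refers to $y$ if $m>1$ and to $F$ if $m=1$.

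### 6.1. Classical groups, except $k=1$, $n=p$

Here $w\ge p$. Put $J=\lfloor w/p\rfloor$ and $v=pJ$. Write $V=V'\perp V''$, where $V''$ is the sum of the $v$ spaces $V_i$ moved by $Q/A$, and put $n'=\dim V'$.

First assume that we may take $G=I(V)$. We apply Lemma 4 to $I(V')\times I(V'')$. The first factor is good by the cases already proved. Given $y_2$, the class of $y$ determines the eigenvalues of $g$ on $V'$. These determine the class of $y'$, because the fibres of the norm on $\sigma Q'$ are $Q'$-classes. It remains to prove (4).

**Dimensions.** Put
$$\Delta=\big(\dim C_{\mathbf{GL}(V)}(g)-\dim C_{\mathbf{GL}(V')}(g)\big)/m.$$
For indices $i,j$ in $V''$, let $L$ be the largest of $m$ and the lengths of their $u$-cycles. The pair $(i,j)$ contributes $L^{-1}\dim\mathrm{Hom}_{y^L}(V_i,V_j)$ to $\Delta$.

Fix $u$, and suppose that the cycle of $i$ is at least as long as that of $j$. Then $y^L$ acts on $V_i$ as a uniform element of a nontrivial subgroup of $C_{p^a}$, independently of the other cycles. This gives three bounds on mean contributions.

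* A pair in different cycles contributes at most $k^2/(pL)$. This is at most $k^2/p^2$ unless $u$ fixes both indices.
* For fixed $i$, the indices $j$ in its own cycle contribute at most $k+(k^2-k)/p$ in total.
* The two blocks between $V_i$ and $V'$ contribute at most $2kn'/p$ if $u$ fixes $i$, and at most $2kn'/p^2$ otherwise.

The $v$ indices fall into minimal blocks of size $p$ for $Q/A$. If $u$ fixes an index, it fixes every index in that block, and this has probability at most $1/p$. Two indices in different blocks are both fixed with probability at most $1/p^2$. Therefore
$$\mathbb E\Delta\le v\Big[k+\frac{k^2-k}p+\frac{k^2(p-1)}{p^2}+\frac{k^2(v-p)(p+1)}{p^3}+\frac{2kn'(2p-1)}{p^3}\Big].\tag{8}$$

**Constants.** We have $\dim C_{\mathbf G}(g)=\iota(\dim C_{\mathbf{GL}(V)}(g)+s\dim V^g)$. The centralizer is $I(V^g)$ times a product of linear and unitary groups. If $k=1$, count $I(V^g)$ among the latter.

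At most $v$ of these linear and unitary factors grow on passing from $V'$ to $V$. Each has a centre of order divisible by $p$, so it increases $c$ by a factor of at most $p/(p-1)$.

If $k\ge2$, the fixed space contributes the further term
$$\iota s\dim(V'')^g\log q_0+\log\big(c(I(V^g))/c(I(V'^g))\big).$$
Its mean is at most $(s+1)J\log q_*$, for the following reasons.

* In the linear and unitary cases, the ratio is at most $3/2$.
* In the symplectic case, the ratio is at most 1 and $\mathbb E\dim(V'')^g\le kv/p$.
* In the orthogonal case, the term is never positive. Indeed, if $(V'')^g\neq0$, its dimension is at least $k$, the ratio is at most 3, and $q_0^{k/2}\ge4$.

For the right side of (4), we have
$$|G:G'|\ge\tfrac14q^{\iota(k^2v^2+2kvn'+skv)}.$$
Let $h\ge k(p-1)$ be the $p'$-part of the order of a Sylow normalizer in $C_k\wr S_v$. Then
$$|N''|\le(q_*-\eta)^v\,p^{(v-1)/(p-1)}h.$$
Also $|C_{R''}(x)|\ge h$, since $x$ acts trivially on $W$.

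**Comparison.** Put $\delta=0$ if $k=1$, and $\delta=1$ otherwise. Substituting these estimates, (4) follows from $JB\log q_*\ge\xi$, where
$$B=\frac{k(p-1)^2}p-p-\delta+\frac{k(J-1)(p^2-p-1)}p+2n'\Big(1-\frac1p\Big)^2,$$
$$\xi=J(p+1)\log\frac p{p-1}+\frac{v-1}{p(p-1)}\log p+\frac{\log4}p-\Big(1-\frac1p\Big)\log\big(k(p-1)\big).$$
As $q_*\ge4$, this holds in each of the following cases.

* If $J\ge2$, then $B\ge2$ and $\xi\le1.75J$.
* If $J=1$ and $k\ge2$, then $B\ge0.4$ and $\xi\le0.28$.
* If $J=k=1$ and $n'\ge2$, then $B\ge0.76$ and $\xi\le0.83$.

**The case $k=1$, $n=p+1$.** If $a\ge2$, every pair in different cycles, including pairs involving $V'$, contributes at most $p^{-2}$. So $B$ can be replaced by $1-3/p+1/p^2\ge0.44$. This suffices, since $q\ge24$.

If $a=1$, then $m=1$ and $B=-(3p-2)/p^2$. We make three improvements.

* Scalars give an extra factor $(q-\epsilon)/p$ in $|R''|$, and
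$$B\log q+\log\frac{q-\epsilon}p\ge B\log(p+1)>-0.94.$$
* Here $c(G)/c(G')\ge0.9$. Using this in place of $1/4$ gives $\xi<0.58$.
* The scalar $y_2^p$ is determined both by $y_2$ and by the class of $y$. The proof of Lemma 4 therefore allows its entropy to be added to the right side of (4). Each of its $p-1$ nontrivial values has probability $(p-1)/p^2$, so this entropy exceeds $1.54$.

Since $1.54>0.94+0.58$, the pair is good.

**The case $k=1$, $p\mid n$, $n\ge2p$.** Work in $H=\mathrm{SL}_n^\epsilon(q)$, with $V'=0$. By (1), $\lambda_H(y)\le|C_{I(V)}(y)|/h$. Also,
$$\nu(H)\ge|I(V)|\big/\big((q-\epsilon)^np^{(n-1)/(p-1)}h\big).$$
The bound (8) survives conditioning on the determinant. To see this for $i,j$ in different cycles, average over multiplication by diagonal elements with entries $z,z^{-1}$ in positions $i,j$. The ratio of the two eigenvalues of $y^L$ is multiplied by a power of $z$. Since $p$ is odd, the exponent has $p$-part at most $m<p^a$. So the ratio equals 1 with probability at most $1/p$. The comparison for $J\ge2$ now applies unchanged.

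### 6.2. The groups $H=\mathrm{SL}_p^\epsilon(q)$ with $p\mid q-\epsilon$

Here $|Q|=p^{a(p-1)+1}$ and $|R|=|C_R(x)|=p-1$. Put $b=1-\epsilon/q$ and $c=c(H)$. Then $c\ge0.9$, and $-\log c<0.02$ if $q\ge8$.

**Field cosets.** Let $m\ge p$. If $u\ne1$, use $|C_H(y)|\le q_0^{p^2-1}$. If $u=1$, each root is trivial on $g$ with probability at most $1/p$. By (7), the conditional mean of $\log|C_H(y)|$ is then at most $(p-1)\log(q_0(q_0+1))$. Thus
$$p\,\mathbb E\log\lambda\le(p-1)\big(p^2\log q_0+\log(q_0+1)\big).$$
On the other hand, $p^a\le m(q_0+1)$ gives
$$\log\nu\ge m(p^2-1)\log q_0-(p-1)\log\big(m(q_0+1)\big)-2\log p.$$
The right side is least for $m=p$. The required inequality follows from $p\le q_0+1$ and $q_0^5\ge(q_0+1)^{7/2}$.

**Linear cosets.** Let $m=1$. After multiplying by a scalar, the determinant of $y$ is either 1 or not a $p$-th power in $C_{p^a}$. Put
$$\vartheta=\frac{p!}{p^{p-1}},\qquad \nu_0=(p-2)!\Big(\frac{q-\epsilon}{p^a}\Big)^{p-1},\qquad\text{so that}\quad\nu=\frac{\nu_0\,q^{p^2-p}c}{b^{p-1}p!}.$$

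The nondiagonal elements of $xQ$ are all conjugate and have proportion $1-1/p$. Their centralizer order $C$ is $(q-\epsilon)^{p-1}$ if the determinant is 1, and $(q^p-\epsilon)/(q-\epsilon)$ otherwise.

For the moment, treat diagonal and nondiagonal elements as nonconjugate. Then (1) gives $\lambda=C/p$ for nondiagonal elements. For a diagonal element with eigenvalue multiplicities $n_j$, it gives
$$\log\lambda\le\log\nu_0+\sum_jn_j(n_j-1)\log q-\varphi,\qquad\varphi=\sum_j\log(n_j!\,b^{n_j-1})\ge0.$$
Over the diagonal elements, $\sum n_j(n_j-1)$ has mean $(p^2-p)/p^a$. Let $\bar\varphi$ be the mean of $\varphi$ over these elements.

Put $D=p\,\mathbb E\log\lambda-\log\nu$. We need $D\le0$. If the determinant is not 1, the two kinds of elements really are nonconjugate, and
$$D\le(p-1)q^{-p}+\log\vartheta-\log c<0.$$

If the determinant is 1, the nondiagonal class also contains a proportion at most $\vartheta$ of the diagonal elements. Merging these increases $p\,\mathbb E\log\theta$ by at most $\vartheta(1+\log(p/\vartheta))$. Hence
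$$D\le p(p-1)\log b+K_p-\log c-\bar\varphi-(p-1)(1-p^{1-a})\log q,$$
where $K_p=\log\vartheta+\vartheta(1+\log(p/\vartheta))$. We have $K_5<-0.83$ and $K_7<-2.88$. Stirling's formula gives $K_p<\frac32\log p-p+0.95$ for $p\ge11$.

The case $q=4$ is the exception in Theorem C, so assume $q\ge8$. If $\epsilon=1$, then $b<1$ and $D<0$. If $a\ge2$, the first term is less than 1 and the last subtracts more than 10.

Let $\epsilon=-1$ and $a=1$. Any three diagonal entries are independent, and $\log i!\ge\binom i2\log2-\binom i3\log\frac43$ for all $i$. Therefore $\bar\varphi\ge B_p+(1-\vartheta)\log b$, where
$$B_p=\frac{p-1}2\log2-\frac{(p-1)(p-2)}{6p}\log\frac43\ge0.298(p-1).$$

* If $p\ge17$, use $p(p-1)\log b\le p-\frac12$. This gives $D\le\frac32\log p+0.47-0.298(p-1)<0$.
* If $p\in\{7,11,13\}$, then $q\ge2p-1$. So $p(p-1)\log b<p/2$, and again $D<0$.
* If $p=5$, then $q\ge9$ and $B_5>1.27$. So $D\le19.2\log\frac{10}9-0.83+0.02-1.27<0$.

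### 6.3. Exceptional groups

The cases are $E_6^\epsilon$ with $p=5$ dividing $q-\epsilon$; $E_7$ and $E_8$ with $p\in\{5,7\}$ and $e\le2$; and $E_8$ with $(p,e)=(5,4)$. In each, $\mathbf L$ is a maximal torus. Let $\Sigma$ be the root system and $r$ its rank.

Define the *gain* $\gamma$ to be $|\Sigma|/p-\mathbb E\dim C_{\mathbf G}(g)$ if $m=1$, and $|\Sigma|-\mathbb E\dim C_{\mathbf G}(g)$ if $m>1$. We have $\lambda(y)\le|C_G(y)|$ and $\nu\ge|G|/(|\mathbf L^F||W|)$. By (7), it suffices that
$$q_0^\gamma\ge(1+1/q_0)^{r(1+1/p)}(|W|/0.7)^{1/p}.\tag{9}$$

If $m>1$, then $g\in A$, and each root fixed by $u$ is trivial on $g$ with probability at most $1/p$. So $\gamma\ge(1-1/p)\,\mathbb E|\Sigma^u|-r$.

If $m=1$, then $\dim C_{\mathbf G}(y)$ equals $\dim\mathbf L^u$ plus the number of $u$-orbits $O\subset\Sigma$ on whose root spaces $y^{|O|}$ is trivial. For $u=1$ its mean is at most $r+|\Sigma|/p$. For $u$ of type $2A_4$ it is at most 48.

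Suppose $u$ has type $A_{p-1}$, and let $\alpha$ be a root that is neither fixed nor in that subsystem. Its orbit sum is $p(\alpha-\alpha_0)$, where $\alpha_0$ is its projection to the span of $A_{p-1}$. The vector $\alpha_0$ is nonzero and shorter than a root. So the orbit sum is not divisible by $p$ in the root lattice, and it is a nontrivial character of $A$. Thus the orbit counts with probability at most $1/p$. The conditional mean dimension is therefore at most
$$r+|\Sigma^u|/p+\big(|\Sigma|-|\Sigma^u|-p(p-1)\big)/p^2.$$

Let $e\le2$, so that $q_0\ge4$. Then $Q/A$ is generated by one element of type $A_{p-1}$, except for $E_8$ with $p=5$. In that case it has 8 elements of type $A_4$ and 16 of type $2A_4$. We obtain the following lower bounds for the gain.

| | $E_6^\epsilon,5$ | $E_7,5$ | $E_7,7$ | $E_8,5$ | $E_8,7$ |
|---|---|---|---|---|---|
| $\lvert\Sigma^u\rvert$ for type $A_{p-1}$ | 2 | 6 | 0 | 20 | 2 |
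| gain, $m=1$ | 3.6 | 9 | 6.9 | 8.6 | 17.7 |
| gain, $m>1$ | 6.8 | 17 | 8.4 | 4.8 | 22.8 |
| gain sufficient for (9) | 2.8 | 3.6 | 3.6 | 4.6 | 4.6 |

Finally, take $E_8$ with $(p,e)=(5,4)$. Here $|Q|=5^{4a+1}$, and $Q/A$ is generated by an element of type $2A_4$. Its normalizer in $G_{31}$ has order 80, so $|R|\ge16$. If $m>1$, the gain is at least $30.4$, and (9) holds for $q_0\ge2$.

Let $m=1$. The elements of $Q\setminus A$ are $\mathbf G$-conjugate to a product of two 5-cycles in $A_4A_4$. They have order 5 and a centralizer of dimension 48, which is semisimple of type $A_4A_4$ [CG]. Every root has order $5^a$ on $A$. Hence
$$\mathbb E\log|C_G(y)|\le(40+48\cdot5^{-a})\log q+\tfrac45\log\tfrac54.$$
By (1), it suffices that this be at most
$$\tfrac45\log16+\tfrac15\log\big(0.7\,q^{248}/5^{4a+1}\big).$$
For $a=1$ the terms in $\log q$ agree, and the constants are less than $0.18$ and more than $0.53$, respectively. For $a\ge2$, use $5^{a-1}<q^2$.

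## 7. Sporadic groups and the Tits group

We may take $x=1$. Equality holds if $|Q|=p$. Centralizer orders and character values are taken from [At], and Sylow normalizers from [Wi].

Suppose $Q$ has exponent $p$. Let $\Pi$ be the product of $\lambda$ over its subgroups of order $p$. The required inequality is
$$\log\Pi\le\frac{|Q|/p-1}{p-1}\log\nu.\tag{10}$$

If $|Q|=p^2$, then $\lambda(y)=\nu(C_S(y))$, and (1) gives the multiplicities. If $|Q|=p^3$, then $Q$ is extraspecial with fusion described in [RV], and (1) gives $\lambda$.

For $Co_1$ with $p=5$, the group $Q$ has order $5^4$ and exponent 5. The classes $5A,5B,5C$ have centralizer orders $3024000$, $36000$, $15000$. Their traces on the Leech lattice are $-6,4,-1$. The centre of $Q$ has type $5C$, and $5A$ has no fixed vectors. So this rational character restricts to $Q$ as eight distinct nontrivial irreducible characters, four of degree 5 and four linear. Its mean is 0 and its norm is 8, which forces $10,40,106$ subgroups of the three types.

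We have $\Pi=1$ for ${}^2F_4(2)'$ and $McL$ at $p=5$, and for $J_4$ at $p=11$. The other cases with $p^2\le|Q|\le p^4$ follow. A factor $\lambda^j$ records $j$ subgroups with value $\lambda$.

| $S$ | $\lvert Q\rvert$ | $\lvert R\rvert$ | $\Pi$ | $\log\Pi<$ | right side of (10) $>$ |
|---|---|---|---|---|---|
| $J_2$ | $5^2$ | 12 | $6^3$ | 6 | 7 |
| $He,\ Fi_{22}$ | $5^2$ | 48, 96 | $6^6$ | 11 | 15 |
| $Suz$ | $5^2$ | 24 | $6^3\,36^3$ | 17 | 20 |
| $Fi_{23}$ | $5^2$ | 192 | $126^6$ | 30 | 34 |
| $Fi_{24}'$ | $5^2$ | 1152 | $756^6$ | 40 | 45 |
| $Co_1$ | $7^2$ | 72 | $8^4\,120^4$ | 28 | 34 |
| $Th$ | $7^2$ | 144 | $8^8$ | 17 | 30 |
| $B$ | $7^2$ | 576 | $960^8$ | 55 | 67 |
| $M$ | $11^2$ | 600 | $1728^{12}$ | 90 | 112 |
| $HS$ | $5^3$ | 16 | $6^{10}$ | 18 | 60 |
| $Co_3,\ Co_2$ | $5^3$ | 48, 96 | $6^{30}$ | 54 | 109 |
| $Ru$ | $5^3$ | 32 | $11^{11}\,6^{20}$ | 63 | 104 |
| $Th$ | $5^3$ | 96 | $31^{31}$ | 107 | 177 |
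| $He$ | $7^3$ | 18 | $22^{22}\,8^{14}$ | 98 | 107 |
| $O'N$ | $7^3$ | 24 | $29^{29}$ | 98 | 142 |
| $Fi_{24}'$ | $7^3$ | 36 | $43^{43}\,120^{14}$ | 229 | 368 |
| $M$ | $13^3$ | 288 | $79^{79}\,144^{104}$ | 863 | 1550 |
| $Co_1$ | $5^4$ | 16 | $12096^{10}\,576^{40}\,636^{106}$ | 1033 | 1043 |

**The groups $Ly$, $HN$, $B$, $M$ with $p=5$.** Elements of order 25 have $|C_S(y)|<6|R|$. Since $\lambda\equiv1\pmod5$, they have $\lambda=1$. Formula (1) then gives their proportion $\rho$ in $Q$. Let $C$ be the largest centralizer order of a nontrivial 5-element. Then
$$\mathbb E\log\lambda\le(1-\rho)\log(C/|R|)+|Q|^{-1}\log\nu.$$

| $S$ | $\lvert Q\rvert$ | $\lvert R\rvert$ | $\rho$ | $C$ | bound $<$ | $\frac15\log\nu>$ |
|---|---|---|---|---|---|---|
| $Ly$ | $5^6$ | 16 | $16/25$ | 2250000 | 4.3 | 5.2 |
| $HN$ | $5^6$ | 8 | $2\cdot8/25$ | 630000 | 4.1 | 4.2 |
| $B$ | $5^6$ | 16 | $16/25$ | 443520000 | 6.2 | 12.9 |
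| $M$ | $5^9$ | 96 | $96/250$ | $5\lvert HN\rvert$ | 18.7 | 21 |

**The Monster with $p=7$.** Here $|R|=36$, and $Q$ is isomorphic to a Sylow 7-subgroup of $G_2(7)$ [PS]. The classes $7A$ and $7B$ have centralizers $7\times He$ and $7^{1+4}{:}2A_7$. Let $Z(Q)=\langle z\rangle$ and $O=O_7(C_M(z))$.

If $y\in Q$ has class $7A$, then $|C_M(y,z)|/7$ is $1176$, $1029$ or $98$. If $y\in O$, it must be $1029$, so $y$ has $11760$ conjugates under $C_M(z)$. At most one such class fits in $O$.

If $y\notin O$, then $Q$ is the only Sylow 7-subgroup of $C_M(z)$ containing $y$. So $|C_Q(y)|\ge7^3$, and $y$ is not regular unipotent in $G_2(7)$. This leaves at most $6\cdot7^4$ elements.

Thus $\theta(7A)<0.223$. By (1), $\mathbb E\log\lambda$ is a convex function of $\theta(7A)$. Evaluating at the endpoints gives
$$\mathbb E\log\lambda<15.45<15.55<\tfrac17\log\nu(M).$$

This completes the proof of Theorem C. ∎

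## 8. The sharp exponent for $p=5$

Let $p=5$ and $\beta=\beta_5$. Then $f(U)=\nu(U)^\beta$ and $1-\beta>0.209$. On factors isomorphic to $U$, we replace the uniform measure by the following one.

**Lemma 5.** There is a probability measure $\mu$ on $Q\in\mathrm{Syl}_5(U)$ with these properties.

1. Each class of 5-elements of $U$ has mass proportional to its size.
2. Let $V$ be a $Q$-module over an algebraically closed field of characteristic different from 5, with $C_V(Q)=0$. Then $\mathbb E_\mu\dim\ker(y-\zeta)\le(1-\beta)\dim V$ for every scalar $\zeta$.

*Proof.* The image $\bar T$ of the group $T$ of Section 2 is the orthogonal space
$$\{v\in\mathbb F_5^5:\textstyle\sum v_i=0\}/\langle(1,1,1,1,1)\rangle.$$
In its projective plane, the types $(1^5)$, $(2,2,1)$ and $(3,1,1)$ are the 6 points of a conic, its 15 external points and its 10 internal points.

By Section 2, property 1 assigns these types the masses $0.93157\ldots$, $0.06469\ldots$ and $0.00373\ldots$. The identity has mass below $10^{-10}$. All elements of $Q\setminus\bar T$ have the first type. Spread mass $5/6$ uniformly over them, and spread the remaining mass of each type uniformly over its elements in $\bar T$.

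A line contains $(1,5,0)$, $(2,2,2)$ or $(0,3,3)$ points of the three types. Hence each subgroup of index 5 in $\bar T$ has mass below $0.0422$. Its four other cosets in $\bar T$ have equal masses, each at most $1/24$.

For property 2, we may assume that $V$ is irreducible and $\zeta^5=1$. If $\bar T$ acts trivially, the mean is at most $5/24<0.209$. Otherwise $C_V(\bar T)=0$. Applying Lemma 1 to the cosets $\zeta^{-1}y\bar T$, the elements outside $\bar T$ contribute at most $\frac16\dim V$. Those inside contribute at most $0.0422\dim V$. The sum is below $0.209\dim V$. ∎

*Proof of Theorem A for $p=5$.* Take a chief series $1=G_0<\dots<G_l=G$. Put $N_i=G_i/G_{i-1}$, let $Q_i$ be the image of $P\cap G_i$ in $N_i$, and put $R_i=N_{N_i}(Q_i)/Q_i$. By (3),
$$\nu(G)=\prod_i\nu(N_i)\,|R_i:C_{R_i}(P)|.\tag{11}$$
For a 5-element of $G/G_i$, let $f_i$ be the number of 5-elements of $G$ in that coset, divided by $|G_i|_5$. This is a class function, with $f_0=1$ and $f_l=f(G)$.

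We construct a random $y\in P$ by choosing its images $y_i$ modulo $G_i$ from the top down. Given $y_i$, choose a lift $x\in PG_{i-1}/G_{i-1}$. Call a simple factor $S$ of $N_i$ *special* if $S\cong U$ and $x$ normalizes $S$ and induces an inner automorphism on it. We may choose $x$ to centralize all special factors.

Write $N_i=K\times\prod S$, the product being over the special factors. Put $y_{i-1}=xz\prod z_S$, where $z$ is uniform in $Q_i\cap K$, each $z_S$ has law $\mu$, and these choices are independent.

The count preceding (1), together with Lemma 5(1), gives
$$f_i(y_i)=|R_i:C_{R_i}(y_i)|\cdot\prod_Sf(S)\cdot\mathbb E\Big[\frac{\nu(K)}{\lambda_K(y_{i-1})}f_{i-1}(y_{i-1})\ \Big|\ y_i\Big].$$
The pair $(K,x)$ is good. Indeed, Theorem C handles the simple factors normalized by $x$, and the last step of Proposition 3 handles the longer orbits. Jensen's inequality therefore yields
$$\log f(G)\ge\sum_i\Big(\beta\log\nu(N_i)+\mathbb E\log|R_i:C_{R_i}(y)|\Big).$$

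By (2) and (11), it remains to prove that
$$\mathbb E\dim C_V(y)\le(1-\beta)\dim V$$
for every nontrivial irreducible $P$-module $V$ over an algebraically closed field of characteristic different from 5.

Let $i$ be least such that $P\cap G_i$ acts nontrivially on $V$. Then $y$ acts through $y_{i-1}$, and $C_V(Q_i)=0$. Condition on $y_i$ and decompose $V$ under $Q_i\langle x\rangle$. On each irreducible summand, at least one of the normal subgroups $Q_i\cap K$ and $Q_i\cap S$ has no fixed vectors.

If $Q_i\cap K$ has none, average over $z$ and use Lemma 1. If $Q_i\cap S$ has none, fix all choices except $z_S$. Then $y_{i-1}=cz_S$, where $c$ centralizes $Q_i\cap S$, and Lemma 5(2) applies on each eigenspace of $c$.

This proves $f(G)\ge\nu(G)^\beta$. Section 2 shows that equality holds for $U$. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

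[BM] M. Broué, G. Malle, Théorèmes de Sylow génériques pour les groupes réductifs sur les corps finis, *Math. Ann.* 292 (1992).

[BMM] M. Broué, G. Malle, J. Michel, Generic blocks of finite reductive groups, *Astérisque* 212 (1993).

[CG] A. M. Cohen, R. L. Griess, On finite simple subgroups of the complex Lie group of type $E_8$, *Proc. Sympos. Pure Math.* 47 (1987).

[Gh] P. Gheri, On the number of $p$-elements in a finite group, *Ann. Mat. Pura Appl.*, doi:10.1007/s10231-020-01035-9; arXiv:2007.00967.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[GM] R. M. Guralnick, A. Maróti, Average dimension of fixed point spaces with applications, *Adv. Math.* 226 (2011).

[GMMMR] R. M. Guralnick, A. Maróti, J. Martínez Madrid, A. Moretó, N. Rizo, Fixed point ratios, Sylow numbers and coverings of $p$-elements in finite groups, arXiv:2407.20355.

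[Ma] G. Malle, Height 0 characters of finite groups of Lie type, *Represent. Theory* 11 (2007).

[Mac] I. G. Macdonald, The Poincaré series of a Coxeter group, *Math. Ann.* 199 (1972).

[NR] G. Navarro, N. Rizo, A Brauer–Wielandt formula (with an application to character tables), *Proc. Amer. Math. Soc.* 144 (2016).

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[PS] C. Parker, J. Semeraro, Fusion systems over a Sylow $p$-subgroup of $\mathrm G_2(p)$, *Math. Z.* 289 (2018).

[RV] A. Ruiz, A. Viruel, The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$, *Math. Z.* 248 (2004).

[Wi] R. A. Wilson, The McKay conjecture is true for the sporadic simple groups, *J. Algebra* 207 (1998).
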